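# Minimizing the Total Weighted Completion Time with Restarts on a Single Machine

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs with arbitrary processing times and weights arrive over time at a single machine, and the weighted sum of their completion times is to be minimized. A running job may be interrupted, at the price of losing all work done on it. Without such restarts, the optimal deterministic competitive ratio is 2. Restarts were known to help when all weights are equal, but not for general weights.

We show that they do help, by giving a deterministic algorithm with competitive ratio $12/7<1.7143$. We also raise the lower bound for deterministic algorithms with restarts from $1.2232$ to $5/4$.

## 1 Introduction

The *total weighted completion time* is among the oldest objectives in machine scheduling. Each of $n$ jobs has a release time $r_j\ge0$, a processing time (or size) $p_j>0$ and a weight $w_j>0$. A schedule that completes job $j$ at time $C_j$ costs $\sum_j w_jC_j$. We call $\rho_j=w_j/p_j$ the *density* of job $j$. If there is one machine and all jobs are present at time 0, it is optimal to run them in order of decreasing density [12].

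In the *online* problem, a job and its parameters are revealed at its release time. Let $\mathrm{ALG}(I)$ be the cost of an online algorithm on an input $I$, and let $\mathrm{OPT}(I)$ be the cost of an optimal offline schedule. The *competitive ratio* of the algorithm is
$$\sup_I\frac{\mathrm{ALG}(I)}{\mathrm{OPT}(I)}.$$

Hoogeveen and Vestjens [7] showed that no deterministic non-preemptive algorithm has a ratio below 2, even for equal weights. Anderson and Potts [3] matched this bound for general weights. With randomization, the ratio $e/(e-1)$ is achievable for equal weights [4], and Goemans et al. [6] obtained $1.6853$ for general weights. If interrupted jobs can be resumed without loss, there is a deterministic $1.566$-competitive algorithm due to Sitters [11].

*Restarts*, introduced by Shmoys et al. [10], lie between the non-preemptive and the preemptive model. An algorithm may abandon the running job, but must later process it from scratch. This option is useless offline, but it lets an online algorithm revise a decision. It gives better ratios for the maximum delivery time [13] and for the makespan on identical machines [8]. Jäger et al. [9] study restarts for our objective when processing times are unknown, in which case the deterministic ratio is at least 3.

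For known processing times and equal weights, van Stee and La Poutré [14] used restarts to obtain the ratio $3/2$. Amouzandeh and van Stee [2] improved this to $1.4568$. Lower bounds were given by Vestjens [15] and by Epstein and van Stee [5], whose bound for general weights is $1.2232$. To our knowledge, the best deterministic upper bound for general weights has remained the ratio 2 of Anderson and Potts, which does not use restarts.

In this paper we show that restarts break the barrier of 2 for $1|r_j,\text{online},\text{restart}|\sum w_jC_j$. Our main result is a deterministic algorithm with competitive ratio $12/7$.

Our starting point is the algorithm of Amouzandeh, Jansen, Pirotton, van Stee and Wambsganz [1] for minimizing $\max_j w_jC_j$ with unit-sized jobs. It gives each run of a job a *cutoff*. A job that arrives after the cutoff can wait and still finish within the target factor of its earliest possible completion time, so it causes no interruption. Before the cutoff, an interruption requires a sufficient advantage in weight. A test of the first kind also appears in [2]. We keep both ingredients, but compare the running job with all denser arrivals together, using a threshold that grows over time.

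Our analysis splits the objective into density levels, as in [6]. The main new step is an inequality that assigns a price to each moment of lost machine time. It reduces the analysis of the whole schedule to a separate calculation for each job.

We also prove a lower bound of $5/4$, which we present first.

## 2 Lower bound

An *attempt* of a job is an interval $[s,u)$ from a start of that job until its interruption or completion. In the latter case the attempt is *successful*. Like earlier constructions [5, 7], ours confronts one long job with jobs of negligible size. We release their weight gradually and stop as soon as the algorithm reacts.

**Theorem 1.** *No deterministic online algorithm for $1|r_j,\text{online},\text{restart}|\sum w_jC_j$ has a competitive ratio below $5/4$.*

*Proof.* Fix a small $\varepsilon>0$. A *short* job has size $\varepsilon^2$. A *stream of rate $c$ in $[a,b]$* consists of one short job of weight $c\varepsilon$ at each of the times $a+\varepsilon,a+2\varepsilon,\ldots$ up to $b$. Up to $O(\varepsilon)$, it has total size 0, total weight $c(b-a)$, and $\sum w_jr_j=c\int_a^b t\,dt$. We omit additive $O(\varepsilon)$ terms below. Since $\mathrm{OPT}(I)\ge1$, they do not affect the ratio as $\varepsilon\to0$.

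Job 1 has $p_1=w_1=1$ and arrives at time 0. If an attempt begun before time $1/4$ is in progress at that time, let $t_1$ be the time at which it ends. Otherwise let $t_1=1/4$. We release a stream of rate $25/4$ in $[1/4,x]$, where $x=\min\{t_1,11/20\}$. Write $y=x-1/4\in[0,0.3]$. The stream has weight $W=25y/4$, and none of its jobs completes before $t_1$.

**Case 1: $t_1\ge1$.** The input ends. We have $W=15/8$ and $\mathrm{ALG}(I)\ge1+W=23/8$. Running the short jobs on arrival and job 1 afterwards gives
$$\mathrm{OPT}(I)\le\frac{15}8\cdot\frac25+\frac{31}{20}=\frac{23}{10}.$$
The ratio is at least $5/4$.

**Case 2: $t_1<1$.** The successful attempt of job 1 starts at time $x$ or later. If an attempt of job 1 begun before time 1 is in progress at time 1, let $t_2<2$ be the time at which it ends. Otherwise let $t_2=1$. At time 1 we release a short job of weight
$$V_0=\tfrac{15}2-25y(1-y)>0.$$
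It is followed by a stream of rate $c=4V_0+1$ in $[1,1+\xi]$, where $\xi=\min\{t_2-1,4y/5\}$. These new jobs have total weight $V$ and weighted sum of release times $P$, where
$$V=V_0+c\xi,\qquad P=V_0+c(\xi+\xi^2/2).$$
An offline schedule runs job 1 in $[0,1]$ and then each short job as early as possible, at cost $1+W+P$. The algorithm pays at least $Wx$ for the first stream. Put
$$K=\tfrac54(1+W)-Wx=\tfrac54+\tfrac{25}4y(1-y)=\tfrac{25}8-\tfrac14V_0.$$

**Case 2a: Job 1 completes at time $t_2$.** The input ends. We have $t_2\ge1+x$, so $\xi=4y/5$, and all new jobs complete after time $1+x$. Hence
$$\mathrm{ALG}(I)-\tfrac54\mathrm{OPT}(I)\ge(1+V)(1+x)-K-\tfrac54P=y\,(2.25-6.35y-15y^2+40y^3).$$
The cubic factor is decreasing on $[0,0.3]$ and equals $0.075$ at $y=0.3$. The difference is therefore nonnegative.

**Case 2b: Job 1 does not complete at time $t_2$.** Its successful attempt then starts at $t_2$ or later. At time $t_2+\varepsilon$ we release $\lceil1/\varepsilon\rceil$ equal jobs of density 1 and total size $z=4-t_2$. They add $zt_2+z^2/2$ to the offline cost. In any order, these jobs and job 1 cost the algorithm at least $t_2(1+z)+1+z+z^2/2$. We have
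$$t_2(1+z)+1+z+\frac{z^2}2-\frac54\Big(zt_2+\frac{z^2}2\Big)=3+\frac{t_2^2}8.$$
The short jobs released from time 1 on complete after $t_2\ge1+\xi$. Thus
$$\mathrm{ALG}(I)-\tfrac54\mathrm{OPT}(I)\ge3+\frac{(1+\xi)^2}8+V(1+\xi)-K-\tfrac54P=\frac{(1+3c)\,\xi^2}8\ge0.$$

Letting $\varepsilon\to0$ gives a ratio of at least $5/4$ in every case. ∎

## 3 Jobs of Arbitrary Size and Weight

This section presents the algorithm Relative Density (RD) and determines its competitive ratio. Throughout, $x^+=\max\{x,0\}$ and
$$R=\frac{12}7,\qquad T=\frac1{R-1}=1.4.$$

RD always prefers a densest job, so the question is when to interrupt. There are two situations in which an interruption should be avoided:

- the denser jobs arrived so late that they can afford to wait, or
- their advantage is too small to make up for the lost work, which delays every other job as well.

The first situation is handled by the cutoff of [1]. Suppose job $k$ starts at time $s$. A job of size $p$ that arrives at time $u$ can afford to wait if $s+p_k+p\le R(u+p)$. This holds for all $p$ once $u$ reaches the *cutoff*
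$$q=\frac{s+p_k}R.$$
If $s<Tp_k$, then $s<q<Tp_k$. Otherwise $q\le s$.

For the second situation we use a threshold that grows according to the function
$$f(t)=\begin{cases}0&\text{for }t\le0.3,\\ 3.2\,(t-0.3)&\text{for }0.3\le t\le0.6,\\ 1.6\,t&\text{for }t\ge0.6.\end{cases}$$
As in [3, 7], a job is also not started before a time proportional to its size.

**Algorithm RD.** Whenever the machine is free at a time $t$ and some job is waiting, let $k$ be a densest waiting job. Jobs released at time $t$ count as waiting, and ties are broken in a fixed order. If $t\ge0.3p_k$, RD starts $k$. Otherwise it stays idle.

Suppose $k$ starts at time $s$, with cutoff $q$. During this attempt, RD simulates a preemptive schedule of the jobs that are released after $s$ and are strictly denser than $k$. The simulation always runs a densest job that is released and unfinished in the simulation. Let $h(t)=\rho_j-\rho_k$ if it runs job $j$ at time $t$, and $h(t)=0$ otherwise. Define
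$$E(u)=\int_0^u h(t)\,dt,\qquad M(u)=\int_0^u E(t)\,dt.$$
Both functions vanish for $u\le s$. RD interrupts $k$ at the first time $u\in(s,q)$, if any, at which
$$uE(u)-3.8\,M(u)\ \ge\ w_k\int_s^u f(t/p_k)\,dt.\tag{1}$$

Both sides of (1) are continuous and piecewise quadratic in $u$. Until a denser job has arrived, the left side is zero and the right side is positive. So the first such time is well defined, and each interrupted attempt has a release time in its interior. In particular, there are at most $n$ interruptions.

For example, a job with $p=w=1$ that is released at time 0 starts at time $0.3$, with cutoff about $0.758$. Suppose one more job, of negligible size and weight $V$, arrives at time $0.5$. Just after its arrival, (1) reads $0.5V\ge0.064$, so it causes an interruption if $V>0.128$. If it arrives at time $0.8$ instead, it waits whatever its weight.

### Analysis

Fix an input and an optimal schedule. We may assume that this schedule has no interruptions, and that it runs job $j$ in $[\sigma_j,C_j^*)$. Let $[s_j,C_j)$ be the successful attempt of $j$ in the schedule of RD. Since $R=(T+1)/T$, we have to show that
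$$\Phi:=\sum_j w_j\big((T+1)C_j^*-TC_j\big)\ge0.$$

We first bound $\Phi$ from below by a sum of *balances*, one per job (Lemma 4). We then show that interrupted attempts earn back part of the time they waste (Lemma 6), and we bound the loss caused by a successful attempt (Lemmas 7–9). Together these bounds show that no balance is negative (Theorem 10).

The *owner* of a time $t$ is the job that RD runs at $t$. If RD is idle while jobs are waiting, the owner is the densest waiting job that it has selected. A time is *lost* if it has an owner but does not belong to a successful attempt. Let $L_k$ be the set of lost times owned by $k$. Idle times owned by $k$ precede $0.3p_k$, and interrupted attempts end before their cutoff. Hence
$$L_k\subseteq[0,\min\{s_k,Tp_k\}].\tag{2}$$

For a *level* $\rho>0$, let $S_\rho=\{j:\rho_j>\rho\}$. Then
$$\Phi=\int_0^\infty\sum_{j\in S_\rho}p_j\big((T+1)C_j^*-TC_j\big)\,d\rho.\tag{3}$$
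A *block* of level $\rho$ is a maximal interval $[u,e)$ in which every time has an owner in $S_\rho$. The *jobs of the block* are those whose successful attempt lies in it.

**Observation 2.** *Fix a level $\rho$.*

1. *Every job of $S_\rho$ is a job of exactly one block.*
2. *Suppose a block starts at $u$. If an attempt $[s,u)$ of some job $k$ ends at $u$, then $\rho_k\le\rho$ and all jobs of the block are released after $s$. If no attempt ends at $u$, they are all released at $u$ or later.*
3. *Let $[s,u)$ be an attempt of a job $k$ with $\rho_k\le\rho$. If jobs of $S_\rho$ are released in $(s,u]$, then a block starts at $u$ and all of them are jobs of this block.*

*Proof.* The owner does not change during an attempt, which gives the first claim.

For the second, $k\notin S_\rho$ because the block is maximal. Job $k$ was a densest waiting job at time $s$, so no job of $S_\rho$ was waiting then. If no attempt ends at $u$, then either $u=0$, or just before $u$ the machine is idle with no job of $S_\rho$ waiting.

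For the third, the jobs in question are waiting at time $u$, so a block starts. At its end the machine is free. No job of $S_\rho$ is waiting at that time, since the block would otherwise continue. ∎

Consider a block with start $u$ and job set $B$. Let $A$ be the set of times at which the *optimal* schedule runs jobs of $B$, and let $z(\tau)=|A\cap[0,\tau]|$. The *surplus* of the block is
$$\Gamma=\int_A\Big(T\big(\tau-z(\tau)\big)-(Tu-\tau)^+\Big)\,d\tau.$$
It may be negative. For every job $j$ we also define
$$D_j=\int_{\sigma_j}^{\sigma_j+p_j}(\tau-Ts_j)^+\,d\tau\ \ge0.$$
This term is large if the optimal schedule runs $j$ much later than RD does.

**Lemma 3.** *Let $L$ be the set of lost times in a block with job set $B$ and surplus $\Gamma$. Then*
$$\sum_{j\in B}p_j\big((T+1)C_j^*-TC_j\big)\ \ge\ \sum_{j\in B}\Big(\frac{p_j^2}2+D_j\Big)-T^2\int_L t\,dt+\Gamma.$$

*Proof.* Let $X=\sum_{j\in B}p_j=|A|$, and let $W(t)$ be the total size of the jobs $j\in B$ with $s_j>t$. The block consists of $L$ and the successful attempts of the jobs in $B$. Therefore
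$$\sum_{j\in B}p_jC_j=uX+\frac{X^2}2+\sum_{j\in B}\frac{p_j^2}2+\int_LW(t)\,dt.$$
We also have $\sum_{j\in B}p_jC_j^*=\int_A\tau\,d\tau+\sum_{j\in B}p_j^2/2$ and $X^2/2=\int_Az(\tau)\,d\tau$. So the left side of the claim equals
$$\sum_{j\in B}\frac{p_j^2}2+\int_A\tau\,d\tau+T\int_A\big(\tau-z(\tau)-u\big)\,d\tau-T\int_LW(t)\,dt.\tag{4}$$

Suppose the optimal schedule runs $j\in B$ at time $\tau$. Since $s_j\ge u$,
$$\tau=(\tau-Ts_j)^++\min\{\tau,Tu\}+T\int_u^{s_j}\mathbf 1[\tau>Tt]\,dt.$$
We restrict the last integral to $t\in L$ and integrate over $\tau\in A$. For fixed $t$, the optimal schedule spends $W(t)$ time on the jobs of $B$ with $s_j>t$. At most $Tt$ of this lies before time $Tt$. Hence
$$\int_A\tau\,d\tau\ge\sum_{j\in B}D_j+\int_A\min\{\tau,Tu\}\,d\tau+T\int_L\big(W(t)-Tt\big)\,dt.$$
Substituting this into (4) cancels the terms with $W$. The claim follows from $\min\{\tau,Tu\}-Tu=-(Tu-\tau)^+$. ∎

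We assign each surplus to the attempt that precedes the block. Let $a=[s,u)$ be an attempt of job $k$, and let $\rho\ge\rho_k$. Denote by $\Gamma_\rho(a)$ the surplus of the block of level $\rho$ that starts at $u$. If there is no such block, we take $A=B=\emptyset$ and $\Gamma_\rho(a)=0$. The *gain* of the attempt is
$$G(a)=\int_{\rho_k}^\infty\Gamma_\rho(a)\,d\rho,$$
and the *balance* of job $k$ is
$$\Phi_k=\rho_k\Big(\frac{p_k^2}2+D_k-T^2\int_{L_k}t\,dt\Big)+\sum_{\text{attempts }a\text{ of }k}G(a).$$

**Lemma 4.** *We have $\Phi\ge\sum_k\Phi_k$.*

*Proof.* Apply Lemma 3 to every block in (3). The lost times in the blocks of level $\rho$ form the disjoint union of the sets $L_k$ with $k\in S_\rho$. Job $k$ belongs to $S_\rho$ exactly for $\rho<\rho_k$. This produces the first term of each $\Phi_k$.

By Observation 2, the blocks that start at the end of an attempt produce the gains. In any other block, all jobs are released at or after its start $u$. Then $\tau-z(\tau)\ge u$ on $A$, so the surplus is nonnegative. ∎

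From now on we fix a job $k$ and show that $\Phi_k\ge0$. Rescaling time or weight does not change the decisions of RD or the sign of $\Phi_k$. We may therefore assume that
$$p_k=w_k=1.$$
With $F(t)=\int_0^tf$, the right side of (1) becomes $F(u)-F(s)$.

Consider an attempt $[s,u)$ of $k$ and a level $\rho\ge\rho_k$. Let $A$, $B$ and $z$ refer to the block that starts at $u$. For $t\le u$, let $y(t)$ be the time that the simulation has spent on jobs of $S_\rho$ by time $t$. Put $Y(t)=\int_0^ty$ and $Z(t)=\int_0^tz$. We suppress the dependence of these objects on $\rho$.

**Observation 5.** *For $t\le u$ we have $z(t)\le y(t)$, $\ z(t)^2/2\le Z(t)$ and $y(t)^2/2\le Y(t)$. Moreover,*
$$\int_{\rho_k}^\infty y(t)\,d\rho=E(t),\qquad\int_{\rho_k}^\infty Y(t)\,d\rho=M(t).$$

*Proof.* By Observation 2, the jobs of $B$ released before $u$ are exactly the jobs of $S_\rho$ released in $(s,u)$. The simulation works on these jobs whenever one of them is available to it. No schedule can have done more work on them by time $t$, so $z(t)\le y(t)$.

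The next two bounds hold because $y$ and $z$ start at 0 and have slopes in $[0,1]$. Finally, a moment in which the simulation runs job $j$ counts towards $y$ exactly for the levels in $[\rho_k,\rho_j)$. This gives the two identities. ∎

The next lemma explains the left side of (1).

**Lemma 6.** *Every interrupted attempt $a=[s,u)$ of $k$ satisfies $G(a)\ge F(u)-F(s)$.*

*Proof.* Fix a level and let $g(\tau,x)=T(\tau-x)-(Tu-\tau)^+$. This function is increasing in $\tau$. If $o(x)$ is the first time at which $z$ reaches $x$, then
$$\Gamma_\rho(a)=\int_0^{|A|}g(o(x),x)\,dx.$$
Note that $y(u)\le|A|$, since $y$ only counts work on jobs of $B$.

Since $s\ge0.3$, we have $u<\frac7{12}(s+1)\le\frac72s$. Hence $y(u)\le u-s\le u/T$. For $x>y(u)$, the bound $z(u)\le y(u)$ gives $o(x)\ge u+x-y(u)$, and so
$$g(o(x),x)\ge T\big(u-y(u)\big)-(T-1)u=u-Ty(u)\ge0.$$

For $x\le y(u)$, let $t(x)\le u$ be the first time at which $y$ reaches $x$. Then $o(x)\ge t(x)$, and so
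$$g(o(x),x)\ge g(t(x),x)=u-(T+1)\big(u-t(x)\big)-Tx.$$
Since $\int_0^{y(u)}(u-t(x))\,dx=Y(u)$, we get
$$\Gamma_\rho(a)\ge uy(u)-(T+1)Y(u)-\frac T2y(u)^2\ge uy(u)-3.8\,Y(u).$$
Integrating over the levels gives $G(a)\ge uE(u)-3.8M(u)$. The claim now follows from (1). ∎

Define $N(t)=\frac12-\int_0^t(T^2x-f(x))\,dx$. This function is decreasing, because $f(x)\le1.6x$ and $T^2=1.96$. For $t\ge0.3$,
$$N(t)=0.356-0.18t^2+0.8\big((0.6-t)^+\big)^2.\tag{5}$$
In particular, $N(1)=0.176$ and $N(T)=0.0032>0$.

It remains to consider the successful attempt of $k$. From here on, $s=s_k$, $q=(s+1)/R$ and $\sigma=\sigma_k$, and the functions $E$ and $M$ refer to this attempt. We call $\Lambda=-G([s,s+1))$ its *loss*.

The function $f$ vanishes at all idle times owned by $k$. By Lemma 6, the interrupted attempts therefore gain at least $\int_{L_k}f$ in total. Together with (2), this gives
$$\Phi_k\ge N(\min\{s,T\})+D_k-\Lambda.\tag{6}$$

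To bound the loss, we use that the optimal schedule must also run $k$ at some time, and cannot serve denser jobs meanwhile.

**Lemma 7.** *The loss satisfies the following bounds.*

- *(a) Always, $\Lambda\le5.76\,M(q)$.*
- *(b) If $\sigma\le s<1$, then $\Lambda\le5.76\int_1^{\max\{1,q\}}E(t)\,dt$.*
- *(c) If $s<\sigma\le q$, then $\Lambda\le3.8\,M(\sigma)+2.4\,(q-\sigma)E(\sigma)$.*
- *(d) If $s<q<\sigma$, then $\Lambda\le4.61\,M(q)+\frac12(\sigma-q)E(q)$.*

*Proof.* We bound $-\Gamma_\rho$ for a fixed level. Each claim then follows by integrating over the levels with Observation 5.

The block starts at $u=s+1$, so $Tu=(T+1)q$. Let
$$\varphi(\tau)=Tz(\tau)+(T+1)(q-\tau).$$
The integrand of the surplus equals $-\varphi(\tau)$ for $\tau\le Tu$, and it is nonnegative for $\tau>Tu$. Hence $-\Gamma_\rho\le\int_A\varphi^+$.

For $b\le q$, integration by parts gives
$$\begin{aligned}\int_{A\cap[0,b]}\varphi^+&=\frac T2z(b)^2+(T+1)\big((q-b)z(b)+Z(b)\big)\\&\le3.8\,Z(b)+2.4\,(q-b)z(b).\end{aligned}\tag{7}$$
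For $x\ge0$ we have $z(q+x)\le z(q)+x$, and so
$$\varphi(q+x)\le Tz(q)-x.\tag{8}$$
The times after $q$ thus contribute at most $T^2z(q)^2/2\le1.96\,Z(q)$. Adding (7) for $b=q$ yields $-\Gamma_\rho\le5.76\,Z(q)$. This proves (a).

If $\sigma\le s<1$, the optimal schedule runs $k$ throughout $[s,1)$. All jobs of $B$ are released after $s$, so $z$ vanishes on $[0,1]$. Hence $Z(q)\le\int_1^{\max\{1,q\}}y$, which proves (b).

Now let $\sigma>s$. The set $A$ avoids both $[0,s]$ and $[\sigma,\sigma+1)$. For $\tau\ge\sigma+1$ we therefore have $z(\tau)\le\tau-s-1$, which gives $\varphi(\tau)\le-\tau<0$. So only times before $\sigma$ contribute to $\int_A\varphi^+$. Claim (c) follows from (7) with $b=\sigma$.

For (d), inequality (8) gives $\varphi(q+x)^+\le\frac12z(q)+(0.9z(q)-x)^+$. The times in $[q,\sigma]$ thus contribute at most $\frac12(\sigma-q)z(q)+0.81\,Z(q)$. We again add (7) for $b=q$. ∎

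Since the attempt was not interrupted, $E$ and $M$ cannot be large. For $0.3\le s<T$, define the polynomials
$$m_1(t)=\frac{(t^2-s^2)^2}{5s^2},\qquad m_2(t)=c_2(t-s)^2+c_3(t-s)^3+c_4(t-s)^4,$$
where
$$c_2=\frac{1.6(s-0.3)}s,\qquad c_3=\frac{1.6+1.8c_2}{3s},\qquad c_4=\frac{c_3}{5s}.$$
Both are nonnegative combinations of $(t-s)^2$, $(t-s)^3$ and $(t-s)^4$.

**Lemma 8.** *For $m\in\{m_1,m_2\}$ and $t\in[s,q]$, we have $M(t)\le m(t)$ and $E(t)\le m'(t)$.*

*Proof.* Condition (1) fails throughout $(s,q)$. By continuity, $tE(t)-3.8M(t)\le F(t)-F(s)$ on $[s,q]$. Direct calculation gives
$$\begin{aligned}tm_1'(t)-3.8m_1(t)&=0.8(t^2-s^2)+0.2m_1(t),\\ tm_2'(t)-3.8m_2(t)&=3.2(s-0.3)(t-s)+1.6(t-s)^2+0.2c_4(t-s)^4.\end{aligned}$$
For $x\ge0.3$ we have $f(x)=\min\{1.6x,\,3.2(x-0.3)\}$, so both expressions are at least $F(t)-F(s)$. Since $M'=E$, it follows that
$$t\,(m-M)'(t)\ge3.8\,(m-M)(t).$$
So $t^{-3.8}(m-M)(t)$ is nondecreasing, and it is zero at $t=s$. This gives $M\le m$. The displayed inequality then gives $E\le m'$. ∎

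The remaining estimates involve only the variable $s$. Let
$$H(s)=N(s)+q+\tfrac12-Ts,\qquad\text{where }q=\tfrac7{12}(s+1).$$

**Lemma 9.** *The following inequalities hold.*

- *(a) $5.76\,m_1(q)\le N(s)$ for $1\le s<T$.*
- *(b) $5.76\,(m_1(q)-m_1(1))\le N(s)$ for $5/7\le s\le1$.*
- *(c) $4.61\min\{m_1(q),m_2(q)\}\le H(s)$ for $0.3\le s\le1$.*

*Proof.* We have $q-s=(7-5s)/12$ and $q+s=(7+19s)/12$. Thus
$$m_1(q)=\frac{(7-5s)^2(19+7/s)^2}{103680}=\frac{(49/s+98-95s)^2}{103680}.$$

(a) For $1\le s<T$ we have $(7-5s)(19+7/s)^2\le1352$. Hence $5.76\,m_1(q)\le0.076\,(7-5s)$. By (5),
$$N(s)\ge0.0072\,(7-5s)(7+5s)\ge0.0864\,(7-5s).$$

(b) Expanding with (5) shows that $18000s^2\big(N(s)-5.76(m_1(q)-m_1(1))\big)$ equals
$$P_1(s)=18335-9604s-35358s^2+18620s^3+8471s^4.$$
We verify below that $P_1$ is positive on $[5/7,1]$.

(c) First let $s\in[0.5,1]$. The function $49/s+98-95s$ is positive and convex there, so $4.61\,m_1(q)$ is convex in $s$. By (5), $H(s)$ is at least the concave function $0.856-0.18s^2+q-1.4s$. It suffices to compare these two functions at the endpoints. At $s=0.5$, the first is below $0.981$ and the second equals $0.986$. At $s=1$, the first is below $0.121$ and the second is above $0.442$.

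Now let $s\in[0.3,0.5]$. Here $H(s)=\frac{2591}{1500}-\frac{533}{300}s+0.62s^2$, and
$$\begin{aligned}311040\,s^3m_2(q)={}&-2074.464-1097.6s+42414.4s^2\\&+53088s^3-136460s^4+55600s^5.\end{aligned}$$
Rounding all coefficients down shows that $10^4s^3(H(s)-4.61\,m_2(q))$ is at least
$$P_2(s)=307+162s-6287s^2+9405s^3+2458s^4-2041s^5.$$

It remains to show that $P_1$ and $P_2$ are positive on their intervals. If $P''\ge\kappa>0$ on an interval containing $s_0$, then $P\ge P(s_0)-P'(s_0)^2/(2\kappa)$ on that interval. The function $P_1''$ is increasing for $s>0$, and $P_2''(s)\ge56430s-12574$ on $[0.3,0.5]$. This gives the values of $\kappa$ in the following table.

| | interval | $s_0$ | $P(s_0)$ | $\lvert P'(s_0)\rvert$ | $\kappa$ | resulting bound |
|---|---|---|---|---|---|---|
| $P_1$ | $[5/7,1]$ | $0.9$ | $>183$ | $<3301$ | $60000$ | $P_1>92$ |
| $P_2$ | $[0.3,0.5]$ | $0.4$ | $>9.8$ | $<15$ | $4000$ | $P_2>9$ |

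Both polynomials are therefore positive. ∎

**Theorem 10.** *The competitive ratio of RD is exactly $12/7$.*

*Proof.* For the upper bound, by Lemma 4 and (6) it suffices to show that
$$\Lambda\le N(\min\{s,T\})+D_k.$$

**Case 1: $s\ge1$.** If $s\ge T$, then $q\le s$ and $M(q)=0$, so $\Lambda\le0<N(T)$ by Lemma 7(a). Otherwise, Lemmas 7(a), 8 and 9(a) give $\Lambda\le5.76\,m_1(q)\le N(s)$.

**Case 2: $s<1$ and $\sigma\le s$.** If $s\le5/7$, then $q\le1$, and $\Lambda\le0$ by Lemma 7(b). Otherwise, Lemmas 7(b), 8 and 9(b) give $\Lambda\le5.76\,(m_1(q)-m_1(1))\le N(s)$.

**Case 3: $s<1$ and $\sigma>s$.** We have $D_k\ge\sigma+\frac12-Ts$, so it suffices to prove
$$\Lambda\le H(s)+\sigma-q.\tag{9}$$
By Lemma 9(c) we can choose $m\in\{m_1,m_2\}$ with $4.61\,m(q)\le H(s)$. The function $H$ is decreasing and $H(0.3)<1.251$. Hence $m(q)<0.272$.

**Case 3a: $\sigma>q$.** The attempt was not interrupted, so
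$$qE(q)\le F(q)+3.8M(q)\le0.8q^2+1.05=2q+0.8\big(q-\tfrac34\big)\big(q-\tfrac74\big).$$
Since $3/4<q<7/6$, we get $E(q)\le2$. Now Lemma 7(d) gives $\Lambda\le4.61\,m(q)+\sigma-q$, which implies (9).

**Case 3b: $\sigma\le q$.** Let $\xi=(\sigma-s)/(q-s)\in(0,1]$. By Lemmas 7(c) and 8,
$$\Lambda\le3.8\,m(\sigma)+2.4\,(q-\sigma)m'(\sigma).$$
A monomial $(t-s)^i$ of $m$ contributes $(q-s)^i\psi_i$ times its coefficient to the right side, where
$$\psi_2=4.8\xi-\xi^2,\qquad\psi_3=7.2\xi^2-3.4\xi^3,\qquad\psi_4=9.6\xi^3-5.8\xi^4.$$
We have $\psi_4\le\psi_3\le\psi_2\le1+2.8\xi$. Indeed, the three successive differences are
$$\xi^2(1-\xi)(7.2-5.8\xi),\qquad\xi(1-\xi)(4.8-3.4\xi),\qquad(1-\xi)^2.$$
The coefficients of $m$ are nonnegative, so
$$\Lambda\le(1-\xi)\,m(q)+3.8\,\xi\,m(q)\le0.272\,(1-\xi)+\xi H(s).$$
On the other hand, $H(s)-(q-s)=N(s)+0.5-0.4s\ge N(1)+0.1=0.276$. Therefore
$$H(s)+\sigma-q=(1-\xi)\big(H(s)-(q-s)\big)+\xi H(s)\ge0.276\,(1-\xi)+\xi H(s).$$
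This proves (9). All balances are thus nonnegative, and RD is $12/7$-competitive.

To see that the ratio is tight, release a job with size and weight 1 at time $T$. RD starts it at once and never interrupts it, because its cutoff is $T$. At time $T+\varepsilon$, release a job of size $\varepsilon$ and weight $1/\varepsilon$. RD pays at least $(T+1)/\varepsilon$, whereas the optimal cost is at most $T/\varepsilon+O(1)$. The quotient of these bounds tends to $(T+1)/T=12/7$ as $\varepsilon\to0$. ∎

## 4 Conclusion

Restarts strictly improve the optimal deterministic competitive ratio for the total weighted completion time on a single machine. That ratio is 2 without restarts, and lies between $5/4$ and $12/7$ with them.

Its exact value remains open. Our upper bound is also still slightly above the ratio $1.6853$ that is achievable with randomization [6]. One possible source of improvement is that RD insists on a densest job, even when a much shorter job of almost the same density could run without risk of interruption. Another question is whether the accounting of Lemma 3 extends to identical parallel machines.
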